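\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\renewcommand{\theenumi}{{\rm(\roman{enumi})}}
\renewcommand{\labelenumi}{\theenumi}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\codeg}{codeg}
\DeclareMathOperator{\vbl}{vbl}
\DeclareMathOperator{\wt}{wt}

\title{Acyclic colouring with one cycle length excluded}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study acyclic colourings of graphs of maximum degree at most $d$ in which one fixed cycle length $\ell$ does not occur. For every even $\ell\ge4$, we show that the number of colours needed in the worst case is $(1+o(1))d$ as $d\to\infty$. This determines the leading constant in the linear bounds of Alon, McDiarmid and Reed (1991) and of Chuet, Cohen and Pirot (2022). Both the upper and the lower bound are improved. The same answer holds for every fixed girth at least $5$, for $K_{2,t}$-free graphs with $t\ge2$ fixed, and for the random $d$-regular graph.
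\end{abstract}

\section{Introduction}\label{sec:intro}

A proper vertex-colouring of a (finite, simple) graph $G=(V,E)$ is {\em acyclic} if every cycle of $G$ receives at least three colours. The {\em acyclic chromatic number} $\chi_a(G)$, introduced by Gr\"unbaum~\cite{Gru73}, is the least number of colours in such a colouring. A graph is {\em $F$-free} if it has no subgraph isomorphic to $F$. We write $\chi_a(d,F)$ for the largest value of $\chi_a(G)$ over $F$-free graphs $G$ of maximum degree at most $d$.

This paper is about the following question. For a fixed cycle $C_\ell$, how does $\chi_a(d,C_\ell)$ behave as $d\to\infty$? Let us recall what is known.

With no cycle excluded, Alon, McDiarmid and Reed~\cite{AMR91} proved that $O(d^{4/3})$ colours suffice and that $\Omega(d^{4/3}/(\log d)^{1/3})$ may be needed.

For $\ell=4$, they showed that the answer is linear in $d$, and more generally that $\chi_a(d,K_{2,t})=O(\sqrt t\,d)$. The constant was later lowered by Gon\c{c}alves, Montassier and Pinlou~\cite{GMP20}.

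For even $\ell\ge6$, Chuet, Cohen and Pirot~\cite{CCP} proved that $\chi_a(d,C_\ell)\le(2+o(1))d$. They also obtained $\chi_a(d,F)=O(\sqrt{|V(F)|}\,d)$ for every bipartite $F$ that becomes a forest upon deleting one vertex.

In the other direction, any two colour classes induce a forest, so counting edges shows that every $d$-regular graph needs more than $d/2$ colours. As far as we know, the leading constant had not been determined for any even $\ell$, nor under any fixed lower bound on the girth. Our main results determine it in all of these cases.

\begin{theorem}\label{thm:even}
The following hold as $d\to\infty$.
\begin{enumerate}
\item\label{even:cycle} For every even $\ell\ge4$, we have $\chi_a(d,C_\ell)=(1+o(1))d$.
\item\label{even:F} More generally, $\chi_a(d,F)=(1+o(1))d$ for every bipartite graph $F$ that contains a cycle and has a vertex whose deletion leaves a forest.
\item\label{even:girth} For every $g\ge5$, the largest acyclic chromatic number of a graph of girth at least $g$ and maximum degree at most $d$ is $(1+o(1))d$.
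\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:random}
For every $\varepsilon>0$ and every sufficiently large $d$, the uniformly random $d$-regular graph $G_{n,d}$ satisfies
$(1-\varepsilon)d\le\chi_a(G_{n,d})\le(1+\varepsilon)d$
with probability tending to $1$ as $n\to\infty$ with $dn$ even.
\end{theorem}

Theorem~\ref{thm:even}\ref{even:F} includes $F=K_{2,t}$, so for fixed $t\ge2$ the leading constant does not depend on $t$. The parity condition on $\ell$ is necessary. This is known, cf.~\cite{AMR91,CCP}, and we repeat the short argument in Section~\ref{sec:constructions}.

\begin{proposition}\label{prop:odd}
For odd $\ell$, we have $\chi_a(d,C_\ell)=\Omega(d^{4/3}/(\log d)^{1/3})$.
\end{proposition}

Our upper bounds follow the plan that Kang and Pirot~\cite{KaPi18} used for distance colouring. They showed that, in the absence of one even cycle length, few edges between consecutive breadth-first search layers are {\em bunched}, that is, end at a vertex with many neighbours in the earlier layer. This limits the number of short paths, and they then applied the theorem of Alon, Krivelevich and Sudakov~\cite{AKS99} on colouring locally sparse graphs.

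We need only the first two layers. Write $\codeg(x,w)=|N(x)\cap N(w)|$. Call $G$ {\em $(d,t)$-thin} if it has maximum degree at most $d$ and every $x\in V$ satisfies
\begin{equation}\label{eqn:thin}
\sum_{w\ne x\,:\,\codeg(x,w)>t}\codeg(x,w)\le td.
\end{equation}
The left-hand side counts the bunched edges leaving $N(x)$. The result of~\cite{AKS99} gives no control over two-coloured cycles, and most of our work goes into the following replacement for it.

\begin{theorem}\label{thm:thin}
For every fixed positive integer $t$, every $(d,t)$-thin graph $G$ satisfies $\chi_a(G)\le(1+o(1))d$ as $d\to\infty$.
\end{theorem}

The constant $1$ is a percolation threshold. Under a uniformly random colouring with $k$ colours, two colour classes span a graph of average degree about $d/k$. In Section~\ref{sec:constructions} we show that in a random regular graph no colouring can keep these graphs acyclic when $d/k$ is bounded above $1$. In Section~\ref{sec:proofs} we build a random colouring that avoids most short two-coloured cycles, yet is so close to uniform that long two-coloured paths die out when $d/k$ is bounded below $1$.

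We have not tried to optimise the $o(1)$ terms. Logarithms are natural.

\section{Constructions}\label{sec:constructions}

This section contains the lower bounds, all of which come from random graphs. We begin with the odd case, using the argument of~\cite{AMR91}.

\begin{proof}[Proof of Proposition~\ref{prop:odd}]
Take a random bipartite graph with parts of size $n$ and edge probability $p$, where $p^4=64(\log n)/n$. Any colouring with at most $n/2$ colours has at least $n/4$ disjoint monochromatic pairs in each part. If it is acyclic, then no two of these pairs form a $4$-cycle, which has probability at most $\exp(-p^4n^2/16)=n^{-4n}$. There are at most $n^{2n}$ colourings. So with high probability $\chi_a>n/2$, while the maximum degree is at most $2np$. Choose $n$ as large as possible subject to $2np\le d$.
\end{proof}

For the even case we need a large deviation estimate.

\begin{lemma}\label{lem:forest}
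For every $\lambda>1$ there is $c>0$ such that the following holds for all large $a$. A random bipartite graph with parts of size $a$ and edge probability at least $\lambda/a$ is a forest with probability at most $e^{-ca}$.
\end{lemma}

\begin{proof}
By monotonicity we may take the edge probability to be $\lambda/a$. Let $X$ be the number of edges, minus the number of vertices, plus the number of components. Then $X=0$ for a forest. For every $M$ we have $X\ge\frac12\sum_v(\deg(v)-2)$, where the sum is over the vertices in components of order more than $M$.

As $a\to\infty$, the graph seen from a fixed vertex converges locally to the Galton--Watson tree with Poisson$(\lambda)$ offspring. Let $D$ be the degree of its root and $\sigma\in(0,1)$ its survival probability, so that $1-\sigma=e^{-\lambda\sigma}$. Since $\E[D(1-\sigma)^D]=\lambda(1-\sigma)^2$, we have
\[
\E[(D-2)\mathbf 1_{\text{survival}}]=\lambda-\lambda(1-\sigma)^2-2\sigma=\sigma\bigl(\lambda(2-\sigma)-2\bigr).
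\]
This is positive, because $\lambda\sigma=-\log(1-\sigma)>2\sigma/(2-\sigma)$. Taking $M$ large and then $a$ large, we obtain $\E X\ge c'a$ for some $c'=c'(\lambda)>0$.

One edge changes $X$ by at most $1$. The edge-exposure martingale therefore has increments at most $1$ in absolute value, and its conditional variances sum to at most $\lambda a$. Freedman's inequality~\cite{Fre75} gives
\[
\Pr(X=0)\le\exp\left(-\frac{(c'a)^2}{2(\lambda a+c'a)}\right).\qedhere
\]
\end{proof}

We use two facts about $G_{n,d}$ for fixed $d$, both found in~\cite{Bol80}. The number of labelled $d$-regular graphs on $n$ vertices is $\Theta\bigl((dn/e)^{dn/2}/(d!)^n\bigr)$. For fixed $g$, the probability that $G_{n,d}$ has girth at least $g$ tends to a positive limit.

\begin{proposition}\label{prop:lower}
Fix $\varepsilon\in(0,1)$. If $d$ is sufficiently large, then $\chi_a(G_{n,d})>(1-\varepsilon)d$ with probability tending to $1$ as $n\to\infty$. In particular, there are $d$-regular graphs of arbitrarily large girth that satisfy this inequality.
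\end{proposition}

\begin{proof}
First consider the binomial random graph $G(n,d/n)$. Put $a=\lceil(1+\varepsilon/2)n/d\rceil$ and $r=\lceil\varepsilon d/4\rceil$. Suppose there is an acyclic colouring with at most $(1-\varepsilon)d$ colours. Cut each colour class into sets of size $a$ and one smaller remainder. For large $n$ the remainders cover at most $(1-\varepsilon/2)n$ vertices. So there are $r$ disjoint monochromatic sets of size $a$, and the edges between any two of them form a forest.

There are at most $(r+1)^n$ choices for these sets, and for each choice the $\binom r2$ bipartite graphs are independent. By Lemma~\ref{lem:forest} with $\lambda=1+\varepsilon/2$, such a colouring exists with probability at most
\[
(r+1)^n e^{-ca\binom r2}\le\exp\bigl(n(\log(d+1)-c\varepsilon^2d/64)\bigr),
\]
where $c$ depends only on $\varepsilon$.

By the enumeration formula above, $G(n,d/n)$ is $d$-regular with probability $\Theta\bigl((d^de^{-d}/d!)^n\bigr)=\Omega\bigl((e\sqrt d)^{-n}\bigr)$. Conditioned on this event it is distributed as $G_{n,d}$. For large $d$, the ratio of the two probabilities tends to $0$ as $n\to\infty$.
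\end{proof}

\section{Proofs of Theorems~\ref{thm:even}, \ref{thm:random} and~\ref{thm:thin}}\label{sec:proofs}

We start with three preliminary lemmas. The first is our counterpart of the bunched-edge lemma of~\cite{KaPi18}. Closely related observations on common neighbourhoods underlie the bounds in~\cite{CCP}.

\begin{lemma}\label{lem:bunched}
Let $F$ be a bipartite graph on $f$ vertices with a vertex $v$ such that $F-v$ is a forest. Then every $F$-free graph $G$ of maximum degree at most $d$ is $(d,2f)$-thin.
\end{lemma}

\begin{proof}
Suppose that~\eqref{eqn:thin} fails at $x$ for $t=2f$. Let $A=N(x)$ and $B=\{w\ne x:\codeg(x,w)>t\}$. Form a bipartite graph on disjoint copies of $A$ and $B$, with adjacency as in $G$. It has more than $t|A|$ and more than $t|B|$ edges, and hence more than $f(|A|+|B|)$ edges. So it has a non-empty subgraph of minimum degree more than $f$.

Embed $F-v$ greedily in this subgraph, using distinct vertices of $G$ and placing the part of $F$ opposite to $v$ in $A$. As $x\notin A\cup B$, mapping $v$ to $x$ completes a copy of $F$, a contradiction.
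\end{proof}

\begin{lemma}\label{lem:paths}
In a $(d,t)$-thin graph, two distinct vertices are joined by at most $2td^{j-2}$ paths of length $j$, for every $j\ge3$. Every vertex lies on at most $td^{\ell-2}$ cycles of length $\ell$, for every $\ell\ge4$.
\end{lemma}

\begin{proof}
The number of paths of length $3$ from $y$ to $x$ is at most $\sum_{w\in N(y)\setminus\{x\}}\codeg(x,w)$. The terms that are at most $t$ contribute at most $td$, and so do the others by~\eqref{eqn:thin}. For $j>3$, first choose $j-3$ steps from $y$. A cycle through $x$ consists, in two ways, of an edge $xy$ and a path of length $\ell-1$ from $y$ to $x$.
\end{proof}

We need two forms of the local lemma. The second is in the spirit of the partial resampling of Harris and Srinivasan~\cite{HaSr19}. Its proof is the usual induction, in the form used by Haeupler, Saha and Srinivasan~\cite{HSS11}.

\begin{lemma}\label{lem:LLL}
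Consider finitely many events, each event $A$ being determined by a non-empty set $\vbl(A)$ from a finite family of independent variables. With positive probability none of the events occurs, provided one of the following holds.
\begin{enumerate}
\item\label{LLL:small} Every variable $z$ satisfies $\sum_{A:\,z\in\vbl(A)}2^{|\vbl(A)|}\Pr(A)\le1/2$.
\item\label{LLL:large} For some $r\ge1$, the indicator of each event $A$ is at most a sum of non-negative functions of at most $r$ variables each. The expectations $\mu(A)$ of these sums satisfy $\sum_{A:\,z\in\vbl(A)}\mu(A)\le1/(4r)$ for every variable $z$.
\end{enumerate}
\end{lemma}

\begin{proof}
For~\ref{LLL:small}, apply the general local lemma~\cite[Lemma~5.1.1]{AlSp} with $x_A=2^{|\vbl(A)|}\Pr(A)$. The product of $1-x_B$ over the events $B$ sharing a variable with $A$ is at least $2^{-|\vbl(A)|}$, as required.

For~\ref{LLL:large}, let $\overline S$ denote the event that no member of a family $S$ occurs. We show by induction on $|S|$ that $\Pr(\overline S)>0$ and that $\Pr(A\mid\overline S)\le2\mu(A)$ for all $A$. Positivity follows from the inductive hypothesis, since $2\mu(A)\le1/2$.

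Let $f\ge0$ depend on at most $r$ variables, and let $S'$ consist of the members of $S$ that involve none of them. By induction, $\Pr(\overline S\mid\overline{S'})\ge1-\sum_{B\in S\setminus S'}2\mu(B)\ge1/2$. Hence $\E[f\mid\overline S]\le2\E[f\mid\overline{S'}]=2\E f$. Now sum over the functions $f$ associated with $A$.
\end{proof}

Here is the outline of the main proof. We split the vertices at random into many blocks, each with its own palette. As in the random partition of~\cite{AKS99}, this makes the remaining local obstructions tree-like. We then colour greedily in a bounded number of rounds, uncolour a sparse set of vertices, and finish that set with a few new colours. The separate treatment of pairs of large codegree goes back to~\cite{AMR91}.

\begin{proof}[Proof of Theorem~\ref{thm:thin}]
Fix $\varepsilon\in(0,1)$ and put $\delta=\varepsilon^2/(1000t)$. Let $h$ be a large even constant and $R$ a still larger constant, both specified in Claim~\ref{clm:defects}. Throughout, $d$ is sufficiently large, and implicit constants may depend on $t,\varepsilon,h,R$. Set
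\[
L=\lceil\log^2d\rceil,\qquad m=\lceil\log^5d\rceil,\qquad K=\lceil\log^{20}d\rceil,\qquad s=d^{1/4},
\]
\[
q=\left\lceil\frac{(1+2\varepsilon)d}{K}\right\rceil,\qquad k=qK,\qquad p=\frac1{(1+\varepsilon)d}.
\]
Note that $d/q\le K$, $kp\le2$ and $2mL\le K^{1/2}$. We shall colour a $(d,t)$-thin graph $G$ acyclically with $k+\lceil\varepsilon d\rceil\le(1+4\varepsilon)d$ colours.

Call two distinct vertices {\em close} if their codegree exceeds $s$. By~\eqref{eqn:thin}, each vertex is close to at most $td/s$ others.

\medskip\noindent{\em A random partial colouring.}
Independently and uniformly, give every vertex $v$ a {\em block} $\beta(v)\in[q]$, a {\em round} $\rho(v)\in[R]$ and an ordering $\pi_v$ of $[K]$.

A {\em constraint} is a vertex set that contains no close pair within one block and is either
\begin{itemize}
\item an edge with both ends in the same block, or
\item the vertex set of an induced cycle of length at most $h$ that alternates between two distinct blocks.
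\end{itemize}
No constraint contains another. A {\em tangle} is one of the following:
\begin{itemize}
\item a close pair within one block;
\item the union of two constraints sharing at least two vertices;
\item the union of a loose cycle of between $3$ and $4R+4$ constraints.
\end{itemize}
In a loose cycle, cyclically consecutive constraints share exactly one vertex, these vertices are distinct, and there are no other intersections.

{\em Discard} every vertex that lies in a tangle, and let $\cH$ be the hypergraph of constraints with no discarded vertex. Then $\cH$ is linear. A shortest Berge cycle in a linear hypergraph is loose, so $\cH$ has no Berge cycle of length at most $4R+4$. We use this in the following form.
\begin{quote}
$(*)$ In the incidence graph of $\cH$, two different non-backtracking walks between the same two vertices of $G$ make more than $4R+4$ visits to constraints in total.
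\end{quote}

We define a partial colouring $\varphi$ with colours from $[q]\times[K]$. The undiscarded vertices are processed in rounds $1,\dots,R$, with $v$ processed in round $\rho(v)$. A constraint $e\in\cH$ containing $v$ {\em forbids} the value $a\in[K]$ at $v$ if all other vertices of $e$ were coloured in earlier rounds, and colouring $v$ with $(\beta(v),a)$ would make $e$ a monochromatic edge or a two-coloured cycle. Each constraint forbids at most one value at $v$.

If at least $K^{3/4}$ values are not forbidden, let $a$ be the first of them in $\pi_v$ and put $\varphi(v)=(\beta(v),a)$. Otherwise $v$ is {\em stuck} and stays uncoloured. The outcome at $v$ is determined by the random choices within distance $O(1)$ of $v$ in $G$. Vertices of the same colour are never close.

\begin{claim}\label{clm:spread}
Condition on any $\beta$ and $\rho$. Let $U\subseteq V$ have size at most $K^{1/2}$, and let $a_u\in[K]$ for $u\in U$. The probability that $\varphi(u)=(\beta(u),a_u)$ for all $u\in U$ is at most $((1+K^{-1/4})/K)^{|U|}$.
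\end{claim}

\begin{proof}
We may assume that no vertex of $U$ is discarded. Let $\cH_u$ be obtained from $\cH$ by deleting the constraints containing $u$. For $u\in e\in\cH$, the {\em branch} $T(u,e)$ is the set of vertices at distance at most $R$ from $e\setminus\{u\}$ in $\cH_u$.

Before round $\rho(u)$, constraints containing $u$ forbid nothing, so the process runs as it would on $\cH_u$. Thus what $e$ forbids at $u$ is determined by the orderings $\pi_w$ with $w\in T(u,e)$. Every such $w$ is reached from $u$ by a non-backtracking walk that starts with $e$ and visits at most $R+1$ constraints. By $(*)$, the branches at any one vertex are disjoint.

For distinct $u,u'\in U$ at distance at most $2R+2$ in $\cH$, the shortest path between them is unique by $(*)$. Declare its first constraint {\em cut at $u$} and its last constraint {\em cut at $u'$}. At most $|U|$ constraints are cut at each vertex.

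If $e$ is not cut at $u$, then $T(u,e)$ avoids $U$, again by $(*)$. If also $e'$ is not cut at $u'\ne u$, then $T(u,e)$ and $T(u',e')$ are disjoint. Indeed, suppose they share a vertex $w$. Then $u$ and $u'$ are at distance at most $2R+2$. One walk goes from $u$ to $w$ through $e$. Another follows the shortest path from $u$ to $u'$ and continues through $e'$ to $w$. These walks are different and non-backtracking, and they make at most $4R+4$ visits to constraints, contrary to $(*)$.

Let $\Lambda_u$ be the set of values not forbidden at $u$ by its uncut constraints. We have shown that the sets $\Lambda_u$, $u\in U$, are independent and are determined by the orderings outside $U$. The process commutes with relabelling $[K]$, so the distribution of $\Lambda_u$ is invariant under permutations of $[K]$. Hence
\[
f_u=\mathbf 1[a_u\in\Lambda_u]/|\Lambda_u|
\]
satisfies $\E f_u\le1/K$, where $f_u=0$ if $\Lambda_u$ is empty.

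Now fix the orderings outside $U$, and reveal those in $U$ in order of rounds. Just before $\pi_u$ is revealed, the set of values not forbidden at $u$ is known. It is obtained from $\Lambda_u$ by removing at most $K^{1/2}$ values, and $u$ is coloured only if at least $K^{3/4}$ remain. So the conditional probability that $u$ takes the value $a_u$ is at most $(1+K^{-1/4})f_u$. Multiplying these bounds and taking expectations proves the claim.
\end{proof}

\noindent{\em Patterns.}
A {\em pattern} on a non-empty vertex set prescribes, for each of its vertices, either a block, or a colour and a round. Its {\em weight} is a product with a factor $1/q$ for each vertex of the first kind and $p/R$ for each vertex of the second kind. Since $(1+K^{-1/4})/k\le p$, Claim~\ref{clm:spread} shows that a pattern on at most $K^{1/2}$ vertices occurs with probability at most its weight.

Consider a finite family of patterns, with repetition allowed, each on at most $2L$ vertices. We say that it is {\em $N$-overloaded} if it has a subfamily of at least $N$ members that all occur, such that no vertex lies in more than $N/(4mL)$ of them. The next claim is a version of the disjointness argument of Erd\H{o}s and Tetali~\cite{ErTe90}.

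\begin{claim}\label{clm:overload}
Suppose the family has total weight at most $N/4$. Then the indicator of its being $N$-overloaded is at most a sum of non-negative functions, each depending on $d^{O(1)}$ random choices, with total expectation at most $2^{-m}$.
\end{claim}

\begin{proof}
In an $N$-overloaded family we can choose $m$ vertex-disjoint occurring members one at a time, with at least $N/2$ options at each step. So the indicator is at most $(N/2)^{-m}$ times the number of occurring $m$-tuples of disjoint members. Each such tuple forms a pattern on at most $2mL\le K^{1/2}$ vertices, whose weight is the product of their weights. The expectation is thus at most $(N/2)^{-m}(N/4)^m$.
\end{proof}

Given a non-empty set $S$ with prescribed blocks, a {\em completion} of $S$ is a pattern of blocks on a set disjoint from $S$ that would make the union a constraint. We also regard possible tangles as patterns of blocks.

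\begin{claim}\label{clm:tangles}
The following bounds on total weight hold.
\begin{enumerate}
\item\label{tangles:one} If $|S|=1$, the completions of $S$ to an edge have weight at most $K$, and those to an $\ell$-cycle have weight at most $tK^{\ell-2}$.
\item\label{tangles:two} If $|S|\ge2$, the completions of $S$ have weight at most $d^{-1/3}$.
\item\label{tangles:all} The tangles containing a given vertex have weight at most $d^{-1/5}$.
\end{enumerate}
\end{claim}

\begin{proof}
For~\ref{tangles:one}, the weights are at most $d/q$ and, by Lemma~\ref{lem:paths}, $td^{\ell-2}\cdot q\cdot q^{-(\ell-1)}$.

For~\ref{tangles:two}, fix the length of the cycle and the positions of $S$ on it, in one of $O(1)$ ways. The missing vertices form runs, each lying between two distinct vertices of $S$. A run of one vertex can be filled in at most $s$ ways, since its two neighbours are in the same block and so are not close. A run of $j\ge2$ vertices can be filled in at most $2td^{j-1}$ ways. So a run of $j$ vertices contributes a factor at most $sK^j/d$.

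If $S$ meets both blocks, then the blocks are determined and there is at least one run. Otherwise there are at most $q$ choices for the second block, and at least two runs. The total is $O(s^2K^h/d)\le d^{-1/3}$.

For~\ref{tangles:all}, close pairs contribute at most $td/(sq)\le tK/s$. We build any other tangle starting from a constraint $e$ containing the given vertex, which contributes $K^{O(1)}$ by~\ref{tangles:one}. There are three cases.
\begin{itemize}
\item The tangle is $e\cup e'$ with $|e\cap e'|\ge2$. As $e'\not\subseteq e$, part~\ref{tangles:two} gives a factor $O(d^{-1/3})$.
\item The tangle is a loose cycle in which some constraint $e'\ne e$ is a cycle of $G$. Add the other constraints first, working outwards from $e$, at a factor $K^{O(1)}$ each. Then $e'$ has exactly two vertices already placed, and part~\ref{tangles:two} gives a factor $O(d^{-1/3})$.
\item The tangle is a loose cycle in which all constraints other than $e$ are edges. These form a path of some length $j\ge2$ within one block, joining two vertices of $e$. Those two vertices are not close, so the path contributes $O(sd^{j-2}q^{-(j-1)})=O(sK^{j-1}/d)$.
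\end{itemize}
In all, the weight is at most $K^{O(1)}d^{-1/4}\le d^{-1/5}$.
\end{proof}

\begin{claim}\label{clm:stuck}
A given vertex $x$ is stuck with probability at most $(hq+1)2^{-m}$.
\end{claim}

\begin{proof}
The constraints of $\cH$ containing $x$ are disjoint apart from $x$. Apply Claims~\ref{clm:overload} and~\ref{clm:tangles}\ref{tangles:one} for each possible block of $x$ and each size of constraint. Except with probability $hq2^{-m}$, at most $4K$ of these constraints are edges and at most $4tK^{\ell-2}$ are $\ell$-cycles, for each $\ell$. Fix $\beta$ and $\rho$ with this property.

By Claim~\ref{clm:spread}, an edge forbids a given value at $x$ with probability at most $2/K$, and an $\ell$-cycle does so with probability at most $2K^{2-\ell}$. These probabilities sum to at most $4th$. The constraints act independently, because the branches at $x$ are disjoint. So each value remains available with probability at least $\theta=4^{-4th}$.

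Each constraint forbids at most one value, so the available values are the empty bins in an experiment with independent balls. Their indicators are negatively associated, and hence satisfy the Chernoff bound~\cite{DuRa98}. Thus fewer than $\theta K/2$ values are available with probability at most $e^{-\theta K/8}\le2^{-m}$. Finally, $\theta K/2\ge K^{3/4}$.
\end{proof}

A {\em defect} is a monochromatic edge, or an induced cycle of length at most $L$ coloured alternately with two distinct colours. We regard a possible defect $J$ as a pattern of colours and rounds, and ignore those patterns that can never occur. Write $|J|$ for its number of vertices and $\wt(J)$ for its weight.

\begin{claim}\label{clm:defects}
We can choose $h$ and $R$ so that the defects $J$ containing any given vertex satisfy $\sum_J|J|^2\wt(J)\le\delta/(25t)$.
\end{claim}

\begin{proof}
Before we ignore any patterns, the edges have total weight at most $dkp^2\le2$. The $\ell$-cycles have total weight at most $td^{\ell-2}k^2p^\ell\le4t(1+\varepsilon)^{2-\ell}$. Choose $h$ so that the lengths $\ell>h$ contribute at most $\delta/(50t)$ to the sum.

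Cycles of length at most $h$ whose two colours belong to the same block contribute $O(1/q)$. Every remaining defect is a constraint of $\cH$, since its vertices are coloured and so are not discarded. Two of its vertices must have the same round, for otherwise the value of the last one would have been forbidden. At most a proportion $h^2/R$ of the assignments of rounds have this property. These defects therefore contribute at most $4th^5/R$, and we take $R$ large.
\end{proof}

\noindent{\em Choosing a good outcome.}
For each vertex $x$ and colour $c$, we consider three families of {\em tests}. Every test has a distinguished vertex $z$.
\begin{itemize}
\item The edges $xz$. These are always {\em active}.
\item The paths $xzy$ with $y$ not close to $x$. Such a test is active if $\varphi(y)=c$.
\item The $4$-cycles $xyzy'$ in which neither $x,z$ nor $y,y'$ is a close pair. Such a test is active if $\varphi(y)=\varphi(y')$.
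\end{itemize}
Each family has at most $2td^2$ members.

To each family of tests we associate a family of patterns. For every test and every defect $J$ containing its vertex $z$, take the patterns that extend $J$ by colours and rounds for whichever of $y,y'$ are missing, in such a way that the test is active. Do the same for every tangle $J$ containing $z$, but prescribe only blocks. In that case we require that $y$ is in the block of $c$, or that $y$ and $y'$ are in the same block, as appropriate.

Let us bound the total weight, putting $\eta=\delta/(25t)$ and starting with defects. If $J$ contains every vertex of the test other than $x$, then it contains a neighbour of $x$, and $J$ and that neighbour determine the test in at most $|J|^2$ ways. These cases contribute at most $d\eta$. Otherwise, the missing vertices contribute a factor at most $\max\{p,kp^2\}\le2p$, for a total of at most $2td^2\cdot2p\eta\le4t\eta d$. For tangles, the same count and Claim~\ref{clm:tangles}\ref{tangles:all} give $O((d+d^2/q)d^{-1/5})=o(d)$. So the total weight is at most $5t\eta d+o(d)\le\delta d/4$.

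For every vertex $x$, we declare the following events to be bad.
\begin{enumerate}
\item\label{bad:stuck} The vertex $x$ is stuck.
\item\label{bad:block} For a block $b$, the family of patterns ``$\beta(w)=b$'' is $8K$-overloaded. Here $w\ne x$ ranges over the at most $2d$ vertices that are adjacent to $x$ or satisfy $\codeg(x,w)>t$.
\item\label{bad:sunflower} For a set $S\ni x$ of fewer than $h$ vertices within distance $h$ of $x$, with prescribed blocks, the family of completions of $S$ is $4htK^h$-overloaded.
\item\label{bad:pairs} The family of patterns giving the same colour to an ordered pair of distinct neighbours of $x$ is $8d$-overloaded.
\item\label{bad:tests} For a family of tests at $x$, the associated family of patterns is $\delta d$-overloaded.
\end{enumerate}
In addition, for each path on $L$ vertices, it is a bad event that the path is coloured alternately with two colours.

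The family in~\ref{bad:pairs} has weight at most $d^2kp^2\le2d$, so Claim~\ref{clm:overload} applies in each of~\ref{bad:block}--\ref{bad:tests}. The event in~\ref{bad:stuck} and the path events each depend on only $d^{O(1)}$ variables. We may therefore take $r=d^{O(1)}$ in Lemma~\ref{lem:LLL}\ref{LLL:large}.

The events \ref{bad:stuck}--\ref{bad:tests} at $x$ are determined within distance $2L$ of $x$. So those involving a given variable have total $\mu$ at most $d^{O(L)}2^{-m}$. A given variable is involved in at most $d^{O(1)}Ld^{L-1}$ path events, each of probability at most $k^2p^L$. Altogether the sum at any variable is at most
\[
d^{O(L)}2^{-m}+d^{O(1)}(1+\varepsilon)^{-L}=d^{-\omega(1)}.
\]
Hence there is an outcome in which no bad event occurs, and we fix one.

Choose a maximal collection of vertex-disjoint defects in this outcome. Let $Z$ consist of their vertices together with all discarded vertices.

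\begin{claim}\label{clm:Z}
The colouring $\varphi$ is acyclic on $G-Z$. Moreover, for every vertex $x$,
\begin{enumerate}
\item[\rm(a)] each block has at most $8K$ vertices $w\ne x$ that are adjacent to $x$ or satisfy $\codeg(x,w)>t$;
\item[\rm(b)] at most $8d$ ordered pairs of distinct neighbours of $x$ have the same colour;
\item[\rm(c)] each family of tests at $x$ has at most $\delta d$ active tests with $z\in Z$.
\end{enumerate}
\end{claim}

\begin{proof}
No vertex is stuck, so $G-Z$ is fully coloured. By maximality it contains no defect, so the colouring is proper. A shortest two-coloured cycle in it would be induced, and would have length less than $L$. It would thus be a defect, and so there is none.

Part~(a) follows from avoiding~\ref{bad:block}. By~(a), a vertex lies in at most $16K$ of the pairs in~(b), so~(b) follows from avoiding~\ref{bad:pairs}.

As~\ref{bad:sunflower} is avoided, the constraints containing a given vertex include no sunflower with $4htK^h$ petals. A family of more than $j!N^j$ sets of size $j$ contains a sunflower with $N$ petals~\cite{ErRa60}. So every vertex lies in $K^{O(1)}$ constraints. Together with~(a), this shows that every vertex lies in $K^{O(1)}$ tangles.

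Now suppose that~(c) fails for some family of tests. By~(a) and the exclusion of close pairs, each vertex other than $x$ lies in at most $s^2+16Ks\le2\sqrt d$ of its active tests. For every active test with $z\in Z$, select a tangle or chosen defect containing $z$, and take the corresponding occurring pattern.

A vertex lies in $K^{O(1)}$ tangles and at most one chosen defect, and each of these has at most $L$ vertices. Therefore it lies in at most $K^{O(1)}\sqrt d\le\delta d/(4mL)$ of the selected patterns. This means that~\ref{bad:tests} occurs, a contradiction.
\end{proof}

\noindent{\em Completing the colouring.}
Keep $\varphi$ on $G-Z$, and colour the vertices of $Z$ independently and uniformly with $\lceil\varepsilon d\rceil$ new colours. We exclude four types of events. For each type, we bound its contribution to the sum in Lemma~\ref{lem:LLL}\ref{LLL:small} at a fixed $z\in Z$.
\begin{enumerate}
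\item Two adjacent or close vertices of $Z$ get the same colour. By Claim~\ref{clm:Z}(c), at most $\delta d+td/s\le2\delta d$ such pairs contain $z$. They contribute at most $8\delta/\varepsilon$.

\item A cycle of even length $\ell$ inside $Z$ is coloured alternately. Taking $\ell-3$ steps inside $Z$ and then applying Lemma~\ref{lem:paths}, we see that at most $(\delta d)^{\ell-3}\cdot2td$ such cycles contain $z$. Each event has probability at most $(\varepsilon d)^{2-\ell}$, so the length $\ell$ contributes at most $(16t/\varepsilon)(2\delta/\varepsilon)^{\ell-3}$.

\item A $4$-cycle alternates between $Z$ and one old colour class, and its two vertices in $Z$ are not close and get the same colour. By Claim~\ref{clm:Z}(c), at most $\delta d$ such cycles contain $z$. They contribute at most $4\delta/\varepsilon$.

\item A cycle $zy_1z_2y_2\dots z_jy_j$ with $j\ge3$ alternates between $Z$ and one old colour class, and its $j$ vertices in $Z$ get the same colour.

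There are at most $8d$ choices for $(y_1,y_j)$ by Claim~\ref{clm:Z}(b). No two of the $y_i$ are close. So by Claim~\ref{clm:Z}(c), there are at most $\delta d$ choices for each successive pair $(z_i,y_i)$ with $2\le i\le j-2$.

It remains to choose $z_{j-1},y_{j-1},z_j$. There are at most $\delta d\cdot t$ choices with $\codeg(y_{j-1},y_j)\le t$. By Claim~\ref{clm:Z}(a), there are at most $8Ks^2\le t\delta d$ other choices. This gives at most $16td(\delta d)^{j-2}$ cycles. Each event has probability at most $(\varepsilon d)^{1-j}$, so these cycles contribute at most $(64t/\varepsilon)(2\delta/\varepsilon)^{j-2}$.
\end{enumerate}
Since $2\delta/\varepsilon=\varepsilon/(500t)$, the contributions sum to less than $1/2$. So some colouring of $Z$ avoids all these events.

The resulting colouring of $G$ is proper. A two-coloured cycle cannot use two old colours, by Claim~\ref{clm:Z}. It cannot use two new colours, or one old and one new colour, by the events just excluded. Thus $\chi_a(G)\le(1+4\varepsilon)d$, and $\varepsilon$ was arbitrary.
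\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:even}]
The upper bound in~\ref{even:F} follows from Lemma~\ref{lem:bunched} and Theorem~\ref{thm:thin}. Since $F$ contains a cycle, every graph of girth more than $|V(F)|$ is $F$-free, and Proposition~\ref{prop:lower} gives the lower bound. Part~\ref{even:cycle} is the case $F=C_\ell$. Part~\ref{even:girth} follows from the upper bound for $C_4$ and Proposition~\ref{prop:lower}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
The lower bound is Proposition~\ref{prop:lower}. For fixed $d$, the expected number of copies of $K_{2,3}$ in $G_{n,d}$ is $O(1/n)$, as this graph has more edges than vertices. So the upper bound follows from Theorem~\ref{thm:even}\ref{even:F} with $F=K_{2,3}$.
\end{proof}

\section{Concluding remarks and open problems}\label{sec:conclusion}

We have shown that, to first order, excluding a single even cycle length lowers the extremal acyclic chromatic number as much as excluding all cycles up to any fixed length. Several finer questions remain.
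\begin{enumerate}
\renewcommand{\theenumi}{{\rm\arabic{enumi}.}}
\item What is the second-order term in Theorems~\ref{thm:even} and~\ref{thm:random}? In particular, is $\chi_a(d,C_4)\le d$ for all large $d$?
\item How quickly may $t$ grow with $d$ while $\chi_a(d,K_{2,t})=(1+o(1))d$ still holds?
\item Does Theorem~\ref{thm:thin} hold for acyclic list colouring? The proof of Claim~\ref{clm:spread} uses the symmetry between colours, which arbitrary lists destroy.
\end{enumerate}

The hypothesis that $F$ becomes a forest upon deleting one vertex enters only through Lemma~\ref{lem:bunched}. It would be interesting to know exactly which graphs $F$ satisfy $\chi_a(d,F)=(1+o(1))d$. A natural next case is the graph obtained from a large clique by subdividing every edge once.

\end{document}
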